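\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\TT}{\mathbf T^2}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\TN}{T_N}
\newcommand{\UN}{U_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}

\title[Equidistribution for quantized cat maps]
{On equidistribution for quantized cat maps: a proof without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kurlberg and
Rudnick that, outside a set of inverse Planck constants $N$ of density
zero, every eigenfunction of a quantized cat map becomes
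equidistributed.

The main step bounds expectation values by the commutators of a fixed
number of time translates of one observable. These commutators
oscillate as $N$ varies, and it is enough to average over $N$.
Neither the prime factors of $N$ nor the order of the map modulo $N$
play any part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum ergodicity for cat maps}
Let $A\in SL(2,\Z)$ be a {\em cat map}, that is, a hyperbolic
automorphism of $\TT=\R^2/\Z^2$, subject to the usual parity condition
(see section~\ref{s:dynamics}). For each integer $N\geq 1$, the
quantization of Hannay and Berry \cite{HB} provides an $N$-dimensional
Hilbert space $\HN$, a unitary operator $\UN(A)$ on it, and an
operator $\OPN(f)$ for each observable $f\in C^\infty(\TT)$.

The quantum ergodicity theorem \cite{BDB, Zelditch} says that for
large $N$, most members $\psi$ of an orthonormal eigenbasis of
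$\UN(A)$ have $\langle \OPN(f)\psi,\psi\rangle$ close to the mean of
$f$. We are concerned with the worst eigenfunction, and so we set
$$
\Delta(f,N)=\max_\psi
\left|\langle \OPN(f)\psi,\psi\rangle-\int_{\TT}f\right| ,
$$
where $\psi$ runs over {\em all} eigenfunctions of $\UN(A)$ of norm
one.

\subsection{Equidistribution of all eigenfunctions}
Our purpose is to give a simple proof of the main theorem of
\cite{KR}:

\begin{thm}[Kurlberg and Rudnick]\label{main thm}
For every cat map $A$ there is a set $\CN^*$ of positive integers, of
density one, such that for all $f\in C^\infty(\TT)$,
$$
\Delta(f,N)\to 0 \qquad\text{as } N\to\infty,\ N\in\CN^* .
$$
\end{thm}

Some values of $N$ have to be excluded, because of the scarred
eigenfunctions of Faure, Nonnenmacher and De Bi\`evre \cite{FND}.

The earlier proofs that we know of are all arithmetic. Kurlberg and
Rudnick count solutions of a congruence in powers of $A$, and then
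need the order $\ord(A,N)$ of $A$ modulo $N$ to exceed $N^{1/2}$ by
some margin for almost all $N$. They obtain this from the
Bombieri--Vinogradov and Brun--Titchmarsh theorems and a study of the
factorization of a typical integer. Bourgain \cite{Bourgain} can make
do with much smaller orders, at the price of exponential sum estimates
from additive combinatorics. He gets $\Delta(f,N)\ll N^{-\delta}$ for
almost all $N$, and Ostafe, Shparlinski and Voloch \cite{OSV} show by
means of algebraic geometry that any $\delta<1/60$ is allowed. The
extension to higher dimensions by Kurlberg, Ostafe, Rudnick and
Shparlinski \cite{KORS} uses Bourgain's bound for Mordell sums, a
tensor decomposition of $\HN$, and the anatomy of integers. A recent
account of these methods is in \cite{BS}.

The proof below uses only linear algebra and calculus. It gives
Theorem~\ref{main thm} in full. Unlike the arithmetic proofs, it is
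purely qualitative: we obtain no rate of convergence, and no
information about $\ord(A,N)$.

\subsection{Outline of the argument}
For $0\neq n\in\Z^2$, let $M(n,N)$ denote $\Delta(f,N)$ for the
character $f(\xi)=e^{2\pi i n\cdot\xi}$. We will show that it is small
on average over $N$, even in short intervals:

\begin{thm}\label{average thm}
Fix a cat map $A$ and $0\neq n\in\Z^2$. Then as the integer $y$ tends
to infinity, uniformly in integers $x\geq y$,
$$
\frac 1y\sum_{x<N\leq x+y}M(n,N)\to 0 .
$$
\end{thm}

Theorem~\ref{main thm} follows by expanding $f$ in a Fourier series
(section~\ref{s:conclusion}). The uniformity in $x$ costs nothing
extra, and we have not found it in the literature.

To prove Theorem~\ref{average thm}, we evolve the quantized character
to the times $L,2L,\dots,KL$, where $K$ is fixed and $L$ is of order
$\log x$. In an eigenstate, the resulting $K$ unitary operators have
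the same expectation value. They commute up to scalars, which form a
$K\times K$ matrix $Z$, and in Section~\ref{s:commutators} we prove an
uncertainty principle which gives
$$
M(n,N)^8\leq K^{-4}\tr Z^4 .
$$
The trace is a sum of $K^4$ terms $e^{2\pi iW/N}$, with integers $W$
that do not depend on $N$. In Section~\ref{s:average} we choose $L$ so
that all but $O(K^3)$ of these terms average to zero over $N$. This
needs only the {\em size} of $W$, and a weak form of van der Corput's
derivative test, which is proved in the Appendix.

Averaging an observable in time is the standard first step in quantum
ergodicity, and \cite{KR} also goes on to take the trace of a fourth
power. There the trace is taken on $\HN$. This costs a factor of $N$,
and the large order of $A$ is needed to recover it. Our trace is taken
on $\C^K$, so there is no such loss.

\subsection{Notation}
We put $e(z)=e^{2\pi iz}$. Both $F\ll G$ and $F=O(G)$ mean that
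$|F|\leq CG$ for a constant $C$, and $F\asymp G$ means $F\ll G\ll F$.
Elements of $\Z^2$ are row vectors. Inner products are linear in the
first variable, and $\|Z\|$ is the operator norm of a matrix $Z$.

\section{The quantized torus}

We recall the definitions in the form used in \cite{KR}. The
properties that matter for us are \eqref{commute} and \eqref{Egorov}.

\subsection{States and observables}
The state space is $\HN=L^2(\Z/N\Z)$. To $n=(n_1,n_2)\in\Z^2$ one
attaches the unitary operator
$$
\TN(n)\psi(Q)=e\Bigl(\frac{n_1n_2+2n_2Q}{2N}\Bigr)\psi(Q+n_1) .
$$
With $\omega(m,n)=m_1n_2-m_2n_1$, this formula gives
\begin{equation}\label{commute}
\TN(m)\TN(n)=e\Bigl(\frac{\omega(m,n)}N\Bigr)\TN(n)\TN(m) .
\end{equation}
The quantization of $f(\xi)=\sum_n\widehat f(n)e(n\cdot\xi)$ is
$\OPN(f)=\sum_n\widehat f(n)\TN(n)$. Thus for $n\neq 0$,
$$
M(n,N)=\max_\psi|\langle\TN(n)\psi,\psi\rangle|\leq 1 ,
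$$
and since $\TN(0)$ is the identity,
\begin{equation}\label{Fourier}
\Delta(f,N)\leq\sum_{n\neq 0}|\widehat f(n)|\,M(n,N) .
\end{equation}

\subsection{Dynamics}\label{s:dynamics}
A cat map is a matrix
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$
with $|\tr A|>2$ and with $ab$, $cd$ even. Its propagator $\UN(A)$ is
a unitary operator on $\HN$ whose defining property is
$\UN(A)^*\OPN(f)\UN(A)=\OPN(f\circ A)$, that is,
\begin{equation}\label{Egorov}
\UN(A)^*\,\TN(n)\,\UN(A)=\TN(nA),\qquad n\in\Z^2 .
\end{equation}

Let $\lambda^{\pm1}$ be the eigenvalues of $A$, with
$\rho:=|\lambda|>1$. Fix $0\neq n\in\Z^2$ and put
$$
u(t)=\omega(n,nA^t),\qquad t\in\Z .
$$
Since $\det A=1$, the form $\omega$ is $A$-invariant, and so
\begin{equation}\label{difference}
\omega(nA^s,nA^t)=u(t-s) .
\end{equation}
We have $u(0)=0$, and $u(1)\neq 0$ because the eigenvalues of $A$ are
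irrational. By the Cayley--Hamilton theorem,
$u(t+1)+u(t-1)=(\lambda+\lambda^{-1})u(t)$. Hence
$u(t)=u(1)(\lambda^t-\lambda^{-t})/(\lambda-\lambda^{-1})$, and
\begin{equation}\label{growth}
|u(t)|\asymp\rho^{|t|},\qquad t\neq 0,
\end{equation}
with constants depending only on $A$ and $n$.

\section{Non-commutation implies small expectation values}
\label{s:commutators}

\subsection{An uncertainty principle}
We first bound a sum of unitary operators in terms of their
commutators. The dimension of the space does not appear in the bound.

\begin{lem}\label{uncertainty}
Let $T_1,\dots,T_K$ be unitary operators on $\HN$ such that
$T_iT_j=z_{ij}T_jT_i$ for scalars $z_{ij}$, and let $Z=(z_{ij})$. Then
for every unit vector $\psi$,
$$
\Bigl\|\frac 1K\sum_{i=1}^K T_i\psi\Bigr\|^8\leq\frac{\tr Z^4}{K^4} .
$$
\end{lem}

\begin{proof}
We have $|z_{ij}|=1$ and $z_{ij}z_{ji}=1$, so $Z$ is Hermitian.
Multiplying the commutation relation on the left and on the right by
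$T_j^*$ gives $T_j^*T_i=z_{ij}T_iT_j^*$. Therefore, in terms of the
unit vectors $v_i=T_i^*\psi$,
$$
\Bigl\|\sum_i T_i\psi\Bigr\|^2
=\sum_{i,j}\langle T_j^*T_i\psi,\psi\rangle
=\sum_{i,j}z_{ij}\langle v_j,v_i\rangle
\leq\|Z\|\sum_i\|v_i\|^2=K\|Z\| .
$$
For the inequality, expand the $v_i$ in an orthonormal basis and apply
$\sum_{i,j}\overline{a_i}z_{ij}a_j\leq\|Z\|\sum_i|a_i|^2$ to each
coordinate. Now divide by $K^2$, take fourth powers, and note that
$\|Z\|^4\leq\tr Z^4$ since $Z$ is Hermitian.
\end{proof}

{\bf Remark:} Inequalities of this kind are known in quantum
information theory. For Hermitian $T_i$ with $z_{ij}=\pm1$, Hastings
and O'Donnell \cite{HO} and de Gois, Hansenne and G\"uhne \cite{GHG}
bound $\sum_i|\langle T_i\psi,\psi\rangle|^2$ by a Lov\'asz number.
Bermejo Mor\'an and Huber \cite{BMH} treat general phases by
semidefinite programming. Lemma~\ref{uncertainty} is a crude but
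explicit relative of these bounds. Estimating $\|Z\|$ by $\tr Z^4$ is
the four-cycle count familiar from quasi-random graphs \cite{CGW}.

\subsection{Application to eigenfunctions}
We apply the lemma to time translates of $\TN(n)$.

\begin{prop}\label{basic bound}
For all positive integers $N$, $K$ and $L$,
\begin{equation}\label{e:basic}
M(n,N)^8\leq\frac 1{K^4}\sum_{1\leq i,j,k,l\leq K}
e\Bigl(\frac{W_{ijkl}}N\Bigr) ,
\end{equation}
where
$$
W_{ijkl}=u((j-i)L)+u((k-j)L)+u((l-k)L)+u((i-l)L) .
$$
\end{prop}

\begin{proof}
Take $T_i=\TN(nA^{iL})$, and let $\psi$ be an eigenfunction of
$\UN(A)$ of norm one. Its eigenvalue has modulus one, so
\eqref{Egorov} gives
$\langle T_i\psi,\psi\rangle=\langle\TN(n)\psi,\psi\rangle$ for all
$i$. Hence
$$
|\langle\TN(n)\psi,\psi\rangle|\leq
\Bigl\|\frac 1K\sum_{i=1}^K T_i\psi\Bigr\| .
$$
By \eqref{commute} and \eqref{difference}, Lemma~\ref{uncertainty}
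applies with $z_{ij}=e(u((j-i)L)/N)$. The trace
$\tr Z^4=\sum z_{ij}z_{jk}z_{kl}z_{li}$ is the sum in \eqref{e:basic}.
\end{proof}

\section{Small expectation values for almost all integers}
\label{s:average}

\subsection{Proof of Theorem~\ref{average thm}}
It suffices to prove convergence along an arbitrary sequence of pairs
of integers $(x,y)$ with $x\geq y\to\infty$. Fix $K\geq 1$. Implied
constants may depend on $A$, $n$ and $K$. Let $L$ be the least integer
with $\rho^L\geq x^2y^{-1/K}$. Then $L\to\infty$ and
\begin{equation}\label{choice of L}
\rho^L\asymp x^2y^{-1/K} .
\end{equation}
We will average \eqref{e:basic} over $x<N\leq x+y$, using this one
value of $L$ throughout the interval.

Call $(i,j,k,l)$ {\em degenerate} if two of the four numbers
\begin{equation}\label{gaps}
|j-i|,\quad |k-j|,\quad |l-k|,\quad |i-l|
\end{equation}
are equal. A degenerate quadruple satisfies one of twelve nontrivial
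linear equations (six pairs, two signs), so there are at most $12K^3$
of them.

Now let $(i,j,k,l)$ be non-degenerate, and let $d$ be the largest of
the numbers \eqref{gaps}, so that $1\leq d<K$. By \eqref{growth}, one
of the four terms of $W=W_{ijkl}$ has size $\asymp\rho^{dL}$, and the
other three are $O(\rho^{(d-1)L})$. Since $L\to\infty$, for large $y$
we get from \eqref{choice of L} that
$$
|W|\asymp\rho^{dL}\asymp x^{2d}y^{-d/K} .
$$
Consider $g(s)=W/s$ on $[x,x+y]\subseteq[x,2x]$. Its derivative of
order $r=2d-1$ is monotone, and
$$
|g^{(r)}(s)|=\frac{r!\,|W|}{s^{2d}}\asymp y^{-d/K} .
$$
As $0<d/K<1$, Lemma~\ref{vdC} of the Appendix gives
$$
\sum_{x<N\leq x+y}e\Bigl(\frac WN\Bigr)=o(y) .
$$

We bound the degenerate terms of \eqref{e:basic} by $1$. The number of
the other terms is fixed, so
$$
\limsup\frac 1y\sum_{x<N\leq x+y}M(n,N)^8\leq\frac{12}K .
$$
The left side does not depend on $K$, and is therefore zero. The
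theorem follows by H\"older's inequality. \qed

\subsection{Conclusion: proof of Theorem~\ref{main thm}}
\label{s:conclusion}
What remains is the standard passage from convergence in mean to
convergence along a set of density one.

Given $n\neq 0$ and $\varepsilon>0$, Theorem~\ref{average thm}
provides a $y$ such that $M(n,N)$ has mean at most $\varepsilon$ on
each of the blocks $(y,2y]$, $(2y,3y],\dots$. Hence
$\sum_{N\leq X}M(n,N)\leq\varepsilon X+2y$ for all $X$, which shows
that this sum is $o(X)$. Put
$$
E(N)=\sum_{n\neq 0}\frac{M(n,N)}{|n|^3} .
$$
Since $M(n,N)\leq 1$ and $\sum_{n\neq 0}|n|^{-3}<\infty$, dominated
convergence gives $\sum_{N\leq X}E(N)=o(X)$. Choose a positive
non-increasing function $\delta(X)\to 0$ with
$\sum_{N\leq X}E(N)\leq\delta(X)^2X$, and let
$$
\CN^*=\{N: E(N)\leq\delta(N)\} .
$$
Each $N\leq X$ outside $\CN^*$ has $E(N)>\delta(X)$, so there are at
most $\delta(X)X$ such $N$. Thus $\CN^*$ has density one.

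Finally, if $f\in C^\infty(\TT)$ then $|\widehat f(n)|\leq C_f|n|^{-3}$
for $n\neq 0$. By \eqref{Fourier}, for $N\in\CN^*$ we have
$$
\Delta(f,N)\leq C_fE(N)\leq C_f\,\delta(N) ,
$$
which tends to zero. \qed

\appendix
\section{Background on exponential sums}

The following is a qualitative form of van der Corput's classical
derivative test (see \cite[Chapter~2]{GK} for quantitative ones). We
include the usual proof by differencing.

\begin{lem}\label{vdC}
Fix an integer $r\geq 1$ and a real number $0<\sigma<1$. Suppose we
are given a sequence of intervals $[x,x+y]$ with integer endpoints and
$y\to\infty$, and on each of them a smooth real function $g$ such that
$g^{(r)}$ is monotone and $|g^{(r)}|\asymp y^{-\sigma}$, with
constants uniform along the sequence. Then
$$
S:=\sum_{x<N\leq x+y}e(g(N))=o(y) .
$$
\end{lem}

\begin{proof}
Note that $g^{(r)}$ has constant sign. We use induction on $r$.

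Let $r=1$. Then $e(g(N))=\int_{N-1}^Ne(g(s))\,ds+O(y^{-\sigma})$.
Summing over $N$ and integrating by parts, we get
$$
S=\left[\frac{e(g)}{2\pi i\,g'}\right]_x^{x+y}
-\frac 1{2\pi i}\int_x^{x+y}e(g)\,d\Bigl(\frac 1{g'}\Bigr)
+O(y^{1-\sigma}) .
$$
The function $1/g'$ is monotone and $O(y^\sigma)$, so
$S\ll y^\sigma+y^{1-\sigma}=o(y)$.

Let $r\geq 2$, and fix an integer $H\geq 1$. For $1\leq h'<h\leq H$,
the function $G(s)=g(s+h)-g(s+h')$ on $[x,x+y-H]$ has
$$
G^{(r-1)}(s)=\int_{h'}^h g^{(r)}(s+v)\,dv .
$$
This is monotone, and of size $\asymp y^{-\sigma}$ with constants
depending on $H$. By the induction hypothesis,
\begin{equation}\label{differenced}
\sum_{x<N\leq x+y-H}e\bigl(g(N+h)-g(N+h')\bigr)=o(y) ,
\end{equation}
and by conjugation the same holds for $h<h'$. Shifting the variable of
summation in $S$ gives
$$
S=S'+O(H),\qquad
S'=\sum_{x<N\leq x+y-H}\frac 1H\sum_{h=1}^He(g(N+h)) .
$$
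By Cauchy--Schwarz and \eqref{differenced},
$$
|S'|^2\leq\frac y{H^2}\sum_{h,h'=1}^H\ \sum_{x<N\leq x+y-H}
e\bigl(g(N+h)-g(N+h')\bigr)\leq\frac{y^2}H+o(y^2) .
$$
Thus $\limsup|S|/y\leq H^{-1/2}$ for every $H$, and so $S=o(y)$.
\end{proof}

\end{document}
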